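\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\Nnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\Ft}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
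\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}
\title[Greedy finite-dimensional decompositions]{Greedy Decompositions of Banach Spaces, with applications to $\ell_q(\ell_p)$ and the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of finite-dimensional decompositions for which keeping the largest blocks of a vector gives a near-best approximation. Bern\'a, Freeman, Oikhberg and Taylor left open whether $\ell_p\oplus\ell_q$, $\ell_q(\ell_p)$ and the Schatten classes have such greedy decompositions. We settle the three cases. For $p\neq q$, the space $\ell_q(\ell_p)$, which by a theorem of Schechtman has no greedy basis, has a greedy decomposition if and only if the inner space is none of $\ell_1$, $\ell_2$ and $c_0$. When it exists, the decomposition can be chosen to be greedy with constant one under an equivalent norm. Neither $\ell_p\oplus\ell_q$, $p\neq q$, nor the Schatten class $\Sch_q$, $q\neq2$, has a greedy decomposition. As a consequence, we determine which separable Besov spaces $B^s_{p,q}(\RR^d)$, $p,q\ge1$, have one.
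\end{abstract}
\maketitle

\section{Introduction and Background}\noindent
A basic problem in nonlinear approximation is to decide which spaces can be given coordinates so that discarding the small ones is an essentially optimal way of compressing a vector. Let $\XX$ be a Banach space over the real or complex field $\FF$ with a finite-dimensional decomposition (FDD for short) $(E_n)_{n=1}^\infty$ into nonzero subspaces. Denote by $Q_n$ the associated projection onto $E_n$, and put $Q_A=\sum_{n\in A}Q_n$. A finite set $A\subset\NN$ is a \emph{greedy set} of $x\in\XX$ if $\norm{Q_nx}\ge\norm{Q_kx}$ whenever $n\in A$ and $k\notin A$. The decomposition is \emph{$C$-greedy} if
\begin{equation}\label{eq:greedy}
\norm{x-Q_Ax}\le C\norm{x-y}
\end{equation}
for every $x\in\XX$, every greedy set $A$ of $x$, and every $y\in\sum_{n\in B}E_n$ with $\abs{B}\le\abs{A}$. It is \emph{greedy} if this holds for some $C$, and \emph{isometrically greedy} if it holds with $C=1$.

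When every $E_n$ is one-dimensional we recover the greedy bases of Konyagin and Temlyakov \cite{KT}, who identified them as the bases that are both unconditional and democratic. The normalized Haar system of $L_p$, $1<p<\infty$, is the model example \cite{T}. Many classical spaces with an unconditional basis have no greedy one, however. To describe them we adopt a convention that stays in force throughout: \emph{the index $\infty$ refers to $c_0$}. Thus $\ell_\infty$ stands for $c_0$, an $\ell_\infty$-sum is a $c_0$-sum, and the Schatten class $\Sch_\infty$ consists of the compact operators on $\ell_2$.

The description by Edelstein and Wojtaszczyk \cite{EW} of the unconditional bases of $\ell_p\oplus\ell_q$ shows that this space has no greedy basis if $p\neq q$. Infinite direct sums, which matter in approximation theory because they model the Besov spaces, proved more delicate. Dilworth, Freeman, Odell and Schlumprecht dealt with finite-dimensional summands.

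\begin{theorem}[\cite{DFOS}]
If $1\le p\le\infty$ and $1<q<\infty$, then $(\bigoplus_{n=1}^\infty\ell_p^n)_{\ell_q}$ has a greedy basis.
\end{theorem}

They asked about infinite-dimensional summands, and Schechtman gave the answer.

\begin{theorem}[\cite{S}]\label{thm:Sch}
If $1\le p,q\le\infty$ and $p\ne q$, then $\ell_q(\ell_p)$ has no greedy basis.
\end{theorem}

Passing from bases to decompositions removes some obstructions. For instance, every $\ell_q$-sum of finite-dimensional spaces has an obvious greedy FDD, whether or not it has a greedy basis. In \cite[Section 4]{BFOT}, Bern\'a, Freeman, Oikhberg and Taylor single out three families for which the existence of a greedy FDD is unclear: $\ell_p\oplus\ell_q$, $\ell_q(\ell_p)$, and the Schatten classes.

This paper answers their question for all three families and all indices. Our main result is that Theorem~\ref{thm:Sch} does not extend to decompositions. For $1\le p,q\le\infty$,
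\[
\ell_q(\ell_p)\text{ has a greedy FDD}\iff p=q\ \text{ or }\ p\notin\{1,2,\infty\}.
\]
So the exceptional inner spaces are $\ell_1$, $\ell_2$ and $c_0$, the three Banach spaces with a unique normalized unconditional basis \cite{LP,LZ}. We also prove that $\ell_p\oplus\ell_q$ has a greedy FDD only if $p=q$, and that $\Sch_q$ has one only if $q=2$.

The positive result rests on a phenomenon that cannot occur for bases. An operator that is diagonal with respect to an unconditional basis is controlled by its diagonal entries. In contrast, for $p\notin\{1,2,\infty\}$ we find a greedy FDD of $\ell_p$ and a block-diagonal contraction that is uniformly strictly contractive on the blocks, yet has $1$ as an approximate eigenvalue. A Besov-type norm built from this operator changes the space from $\ell_p$ into $\ell_q(\ell_p)$, while the norms of sums of normalized vectors from distinct blocks change only by a bounded factor.

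Section~\ref{sec:prelim} fixes the terminology and states the classical theorems we use. Section~\ref{sec:scheme} develops the change of norm in an abstract setting, and Section~\ref{sec:matrix} applies it to $\ell_q(\ell_p)$. Section~\ref{sec:negative} contains the negative results and completes the classification. In Section~\ref{sec:iso} we bring the greedy constant down to one, and Section~\ref{sec:problems} lists some questions.

\section{Preliminaries}\label{sec:prelim}\noindent
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the variables under consideration, and $a\approx b$ if $a\lesssim b\lesssim a$. The conjugate exponent of $p$ is $p'$, and $(e_i)$ is the unit vector basis. All operators are linear and bounded.

An FDD is \emph{unconditional} if the operators $M_\lambda=\sum_n\lambda_nQ_n$, where $\sup_n\abs{\lambda_n}\le1$, are uniformly bounded. We let $K_u$ be the supremum of their norms, and speak of a \emph{$1$-unconditional} FDD if $K_u=1$. An unconditional FDD may be indexed by any countable set. A vector is \emph{finitely supported} if it lies in the linear span of the blocks $E_n$, and an operator is \emph{block-diagonal} if it leaves every block invariant.

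A \emph{selection of length $m$} is a vector $\sum_{n\in A}x_n$ with $\abs{A}=m$, $x_n\in E_n$ and $\norm{x_n}=1$. The \emph{fundamental function} $\varphi(m)$ is the supremum of the norms of the selections of length at most $m$. The FDD is \emph{democratic} if there is $K_d$ such that every selection of length $m$ has norm at least $\varphi(m)/K_d$. If the FDD is unconditional and democratic, then for $x_n\in E_n$ and $A$ finite and nonempty,
\begin{equation}\label{eq:squeeze}
\frac{\varphi(\abs{A})}{K_uK_d}\min_{n\in A}\norm{x_n}
\le\Norm{\sum_{n\in A}x_n}\le\varphi(\abs{A})\max_{n\in A}\norm{x_n},
\end{equation}
the upper bound being a consequence of convexity. Hence the conjunction of these two properties is preserved by isomorphisms, and so is the order of growth of $\varphi$. The argument of Konyagin and Temlyakov \cite{KT} applies to decompositions, and we include it for completeness.

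\begin{lemma}\label{lem:KT}
An FDD is greedy if and only if it is unconditional and democratic.
\end{lemma}

\begin{proof}
Assume \eqref{eq:greedy}. Given $x\in\XX$ and a selection $y$ supported on $A$, the set $A$ is greedy for $x+ty$ when $t$ is large. Thus $\norm{x-Q_Ax}\le C\norm{x}$, which gives unconditionality. If $y$ and $z$ are disjointly supported selections of the same length, then \eqref{eq:greedy} applied to $y+z$ gives $\norm{y}\le C\norm{z}$. Two arbitrary selections of the same length can be compared through a third one that is disjoint from both. Together with unconditionality, this gives democracy.

Conversely, let $x$, $y$, $A$, $B$ be as in \eqref{eq:greedy}. Then
\[
x-Q_Ax=(\Id-Q_{A\cup B})(x-y)+Q_{B\setminus A}x.
\]
Since $\abs{B\setminus A}\le\abs{A\setminus B}$ and $A$ is greedy, \eqref{eq:squeeze} yields
\[
\norm{Q_{B\setminus A}x}\lesssim\norm{Q_{A\setminus B}x}=\norm{Q_{A\setminus B}(x-y)}\lesssim\norm{x-y}.\qedhere
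\]
\end{proof}

We will use the following classical results, for which we refer to \cite{AK}.
\begin{itemize}[leftmargin=*]
\item (Pe{\l}czy\'nski) If each of $\XX$ and $\YY$ is isomorphic to a complemented subspace of the other, and $\YY\simeq\ell_q(\YY)$ for some $1\le q\le\infty$, then $\XX\simeq\YY$. Every infinite-dimensional complemented subspace of $\ell_p$ is isomorphic to $\ell_p$.
\item (Paley) For $1<p<\infty$, the $L_p$-normalized Haar functions $h_I$ form an unconditional sequence, the orthogonal projections onto the spans of its subsets are uniformly bounded on $L_p$, and
\[
\Norm{\sum_Ic_Ih_I}_p\approx\Norm{\Big(\sum_I\abs{c_I}^2\abs{I}^{-2/p}\chi_I\Big)^{1/2}}_p.
\]
\item (Pitt) If $1\le r<s\le\infty$, every operator from $\ell_s$ to $\ell_r$ is compact.
\item (Orlicz) For finitely many vectors $z_n\in\ell_1$, $(\sum_n\norm{z_n}^2)^{1/2}\lesssim\max_\pm\norm{\sum_n\pm z_n}$.
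\item (Grothendieck) If moreover $\Theta$ is an operator from $\ell_1$ to $\ell_2$, then $\sum_n\norm{\Theta z_n}\lesssim\norm{\Theta}\max_\pm\norm{\sum_n\pm z_n}$.
\end{itemize}

\section{A scheme for transferring greedy decompositions}\label{sec:scheme}\noindent
In this section we replace the norm of a space by another one, in general not equivalent to it, in such a way that a given FDD stays greedy. The new norm is of the kind used to define Besov spaces associated with a sectorial operator (see \cite[Chapter 6]{H}), and the resolvent estimates below are familiar in that setting. We prove everything we need.

Throughout the section, $\YY$ is a Banach space with a $1$-unconditional democratic FDD $(E_n)$ whose fundamental function is $\varphi$, and $S$ is a block-diagonal operator on $\YY$ such that, for some $\theta<1$,
\begin{equation}\label{eq:S}
\norm{S}\le1,\qquad \sup_n\norm{S|_{E_n}}\le\theta.
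\end{equation}
Put $L=\Id-S$. Let $t_0=0$ and $t_j=2^j$ for $j\ge1$, and define
\[
R_j=(\Id+t_jL)^{-1}=\frac1{1+t_j}\sum_{i=0}^\infty\Big(\frac{t_j}{1+t_j}\Big)^iS^i,\qquad j\ge0.
\]
These operators are block-diagonal and commute with each other and with $L$. We have $R_0=\Id$ and
\begin{equation}\label{eq:R}
\norm{R_j}\le1,\qquad \norm{R_j|_{E_n}}\le\frac{2^{-j}}{1-\theta},\qquad \Id-R_j=t_jLR_j.
\end{equation}
For $j\ge1$, an \emph{operator of level $j$} is one of the form $R_a(\Id-R_b)$ with $a,b\in\{j-1,j\}$.

\begin{lemma}\label{lem:level}
Let $T$ and $T'$ be operators of levels $i$ and $j$. Then
\[
\sup_n\norm{T|_{E_n}}\le\frac{4\cdot2^{-i}}{1-\theta}\quad\text{and}\quad\norm{TT'}\le8\cdot2^{-\abs{i-j}}.
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{eq:R}, and so does the second when $\abs{i-j}\le1$. Otherwise we may assume that $j\ge i+2$. Write $T=R_a(\Id-R_b)$ and $T'=R_c(\Id-R_d)$. By \eqref{eq:R},
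\[
(\Id-R_b)R_c=\frac{t_b}{t_c}R_b(\Id-R_c),
\]
which has norm at most $4\cdot2^{i-j}$. The remaining factor $R_a(\Id-R_d)$ has norm at most $2$.
\end{proof}

For $j\ge1$ set
\[
\Delta_j=R_{j-1}-R_j=\Big(1-\frac{t_{j-1}}{t_j}\Big)R_{j-1}(\Id-R_j).
\]
The polynomial $g(s)=3s^2-2s^3$ satisfies $g(s)-g(t)=(s-t)h(s,t)$, where
\[
h(s,t)=2s(1-s)+2t(1-t)+s(1-t)+t(1-s).
\]
Put $\Gamma_j=h(R_{j-1},R_j)$, which is a sum of six operators of level $j$. Since $g(1)=1$, $g(0)=0$, and $R_j\to0$ on each block, telescoping gives
\begin{equation}\label{eq:rep}
x=\sum_{j=1}^\infty\Delta_jx=\sum_{j=1}^\infty\Gamma_j\Delta_jx
\end{equation}
for every finitely supported $x$. Both series converge inside a finite-dimensional space.

Given $1\le q\le\infty$, we let $\YY_q$ be the completion of the space of finitely supported vectors under
\[
\Nnorm{x}=\big\lVert(\norm{\Delta_jx})_{j=1}^\infty\big\rVert_{\ell_q}.
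\]
This is a norm by Lemma~\ref{lem:level} and \eqref{eq:rep}.

\begin{theorem}\label{thm:scheme}
The family $(E_n)$ is a greedy FDD of $\YY_q$ with fundamental function equivalent to $\varphi$. The norms of $\YY$ and $\YY_q$ are uniformly equivalent on the blocks, and $\YY_q$ is isomorphic to a complemented subspace of $\ell_q(\YY)$.
\end{theorem}

\begin{proof}
The multipliers $M_\lambda$ commute with every $\Delta_j$, so $(E_n)$ is a $1$-unconditional FDD of $\YY_q$. Let $x$ be a selection of length $m$ in $\YY$. By \eqref{eq:squeeze} and Lemma~\ref{lem:level}, $\norm{\Delta_jx}\le C2^{-j}\varphi(m)$ with $C=4/(1-\theta)$. Hence $\Nnorm{x}\le C\varphi(m)$. By \eqref{eq:rep}, for every $N$,
\[
\frac{\varphi(m)}{K_d}\le\norm{x}\le N\Nnorm{x}+C2^{-N}\varphi(m).
\]
Fixing $N$ with $2^N\ge2CK_d$, we obtain $\Nnorm{x}\approx\varphi(m)$. The case $m=1$ shows that the two norms are uniformly equivalent on the blocks. By unconditionality, selections of length $m$ in $\YY_q$ also have norm equivalent to $\varphi(m)$, and Lemma~\ref{lem:KT} applies.

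The map $Jx=(\Delta_jx)_j$ extends to an isometry from $\YY_q$ into $\ell_q(\YY)$. If $y=(y_j)$ is an eventually null sequence of finitely supported vectors, put $\rho y=\sum_j\Gamma_jy_j$. By Lemma~\ref{lem:level},
\[
\norm{\Delta_i\rho y}\le48\sum_j2^{-\abs{i-j}}\norm{y_j}.
\]
By Young's inequality, $\rho$ extends to an operator from $\ell_q(\YY)$ to $\YY_q$. By \eqref{eq:rep}, $\rho J$ is the identity.
\end{proof}

To identify $\YY_q$ we need, for each $k$, many vectors and functionals on which $L$ has size about $2^{-k}$.

\begin{proposition}\label{prop:copy}
Suppose that for each $k\in\NN$ there are operators $U_k,U_k'\colon\ell_p\to\YY$ and $V_k,V_k'\colon\YY\to\ell_p$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each $U_ke_i$ is finitely supported, $V_kU_k=\Id$, and $V_kU_l=0$ for $k\neq l$;
\item $U_k=LU_k'$ and $V_k=V_k'L$;
\item $\norm{LU_k}+\norm{V_kL}\lesssim2^{-k}$ and $\norm{U_k'}+\norm{V_k'}\lesssim2^k$.
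\end{enumerate}
Then $\ell_q(\ell_p)$ is isomorphic to a complemented subspace of $\YY_q$.
\end{proposition}

\begin{proof}
Let $T=R_a(\Id-R_b)$ have level $j$. If $j\le k$ we use the identity $(\Id-R_b)U_k=t_bR_bLU_k$. If $j>k$, then $a\ge1$, and we use $R_aU_k=t_a^{-1}(\Id-R_a)U_k'$. Arguing in the same way with $V_k$, we get
\[
\norm{TU_k}+\norm{V_kT}\lesssim2^{-\abs{j-k}}.
\]
For $z=(z_k)\in\ell_q(\ell_p)$ with finitely many nonzero entries put $Uz=\sum_kU_kz_k$. For finitely supported $x$ put $Vx=(V_kx)_k$. Using \eqref{eq:rep} for the second estimate,
\[
\norm{\Delta_jUz}\lesssim\sum_k2^{-\abs{j-k}}\norm{z_k},\qquad
\norm{V_kx}\lesssim\sum_j2^{-\abs{j-k}}\norm{\Delta_jx}.
\]
So $U$ and $V$ extend to operators between $\ell_q(\ell_p)$ and $\YY_q$, and $VU=\Id$ by (a).
\end{proof}

\section{Greedy decompositions of matrix spaces}\label{sec:matrix}\noindent
We now produce in $\ell_p$ the data required by the preceding section. Direct sums of finite pieces of the Haar system are a known source of greedy bases of $\ell_p$ that are not equivalent to the canonical one (see \cite{DHK}). We place a chain of such bases on a common index set. A block collects the vectors with the same index, and $S$ moves one step along the chain.

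\begin{lemma}\label{lem:shift}
Let $1<p<\infty$, $p\ne2$. There is a space $\YY\simeq\ell_p$ with a $1$-unconditional democratic FDD, $\varphi(m)\approx m^{1/p}$, and a block-diagonal operator $S$ that satisfies \eqref{eq:S} and the hypotheses of Proposition~\ref{prop:copy}. Each block is isometric to $\ell_p^d$ for some $d$.
\end{lemma}

\begin{proof}
Put $\theta=2^{-\abs{1/2-1/p}}<1$. In the first three steps we fix $M\in\NN$, and all constants are independent of $M$.

\smallskip\noindent\emph{Step 1. A chain of norms.}
For $0\le s\le M$, split the coordinates of $a\in\FF^{2^M}$ into $2^{M-s}$ consecutive groups of size $2^s$. Let $\nu_s(a)$ be the $\ell_p$-norm of the sequence of the Euclidean norms of the groups. For $0\le r\le M$, put $\mu_r=\nu_r$ if $p>2$ and $\mu_r=\nu_{M-r}$ if $p<2$. Let $\one=(1,\dots,1)$, so that $\nu_s(\one)=2^{(M-s)/p+s/2}$. Comparing the norms of $\ell_2^2$ and $\ell_p^2$ gives
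\begin{equation}\label{eq:mu}
\theta\mu_{r+1}(a)\le\mu_r(a),\qquad\theta\mu_{r+1}(\one)=\mu_r(\one).
\end{equation}
Also $\norm{a}_\infty\le\mu_r(a)\le\norm{a}_1$. If $\langle a\rangle$ denotes the mean of the coordinates of $a$, H\"older's inequality gives
\begin{equation}\label{eq:mean}
\abs{\langle a\rangle}\,\mu_r(\one)\le\mu_r(a).
\end{equation}

Let $\Dt$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-l}$, $0\le l<2^M$, and let $I_l(t)$ be the one of length $2^{-l}$ that contains $t$. For $c\in\FF^{\Dt}$ put
\[
\widehat c(t)=\big(2^{l/p}c_{I_l(t)}\big)_{0\le l<2^M},\qquad
\norm{c}_r=\Big(\int_0^1\mu_r(\widehat c(t))^p\,dt\Big)^{1/p},
\]
and let $F_r=(\FF^{\Dt},\norm{\cdot}_r)$. By Paley's theorem, $F_r$ is uniformly isomorphic to an $\ell_p$-sum of spans of finite sets of Haar functions, one span for each group of values of $l$. Each such span is uniformly complemented in a space of dyadic step functions, which is isometric to some $\ell_p^N$. Therefore
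\[
Y_M=\Big(\bigoplus_{r=0}^MF_r\Big)_{\ell_p}
\]
is uniformly isomorphic to a uniformly complemented subspace of $\ell_p$.

\smallskip\noindent\emph{Step 2. The blocks.}
For $I\in\Dt$, let $E_I$ consist of those $(c^0,\dots,c^M)\in Y_M$ for which every $c^r$ is supported on $\{I\}$. Then $E_I$ is isometric to $\ell_p^{M+1}$, and $(E_I)_{I\in\Dt}$ is a $1$-unconditional decomposition of $Y_M$.

Let $x=(c^0,\dots,c^M)$ be a selection supported on $A\subset\Dt$. Then $\norm{x}$ is the $L_p$-norm of the function
\[
\Phi(t)=\Big(\sum_{r=0}^M\mu_r\big(\widehat{c^r}(t)\big)^p\Big)^{1/p}.
\]
Consider the matrix with columns $\widehat{c^r}(t)$. The $\ell_p$-norm of its $l$th row is $2^{l/p}$ if $I_l(t)\in A$, and is $0$ otherwise. Since $\norm{\cdot}_\infty\le\mu_r\le\norm{\cdot}_1$, the number $\Phi(t)$ lies between the maximum and the sum of these row norms. As in Temlyakov's estimate for the Haar system \cite{T}, a sum of distinct terms of a geometric progression is comparable to its largest term. Thus $\Phi^p\approx\sum_{I\in A}\abs{I}^{-1}\chi_I$, and
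\begin{equation}\label{eq:dem}
\norm{x}^p\approx\abs{A}.
\end{equation}

\smallskip\noindent\emph{Step 3. The shift.}
Define a block-diagonal operator on $Y_M$ by
\[
S(c^0,\dots,c^M)=\theta\,(0,c^0,\dots,c^{M-1}).
\]
It has norm at most $\theta$ on each $E_I$, and norm at most $1$ on $Y_M$ by \eqref{eq:mu}. Put $d=M+1$. Since $S^d=0$, the operator $L=\Id-S$ is invertible on $Y_M$ and
\begin{equation}\label{eq:inv}
\norm{L^{-1}}\le d.
\end{equation}

Let $w=(\abs{I}^{1/p})_{I\in\Dt}$, so that $\widehat w\equiv\one$, and let $w^*(c)=\int_0^1\langle\widehat c(t)\rangle\,dt$. Define $\iota\colon\ell_p^d\to Y_M$ and $\pi\colon Y_M\to\ell_p^d$ by
\[
\iota(a)=\Big(\frac{a_r}{\mu_r(\one)}\,w\Big)_{r=0}^M,\qquad
\pi(c^0,\dots,c^M)=\big(\mu_r(\one)\,w^*(c^r)\big)_{r=0}^M.
\]
Then $\iota$ is an isometry, $\pi$ is a contraction by \eqref{eq:mean}, and $\pi\iota=\Id$. If $\tau(a_0,\dots,a_M)=(0,a_0,\dots,a_{M-1})$, the equality in \eqref{eq:mu} gives $S\iota=\iota\tau$ and $\pi S=\tau\pi$.

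Take $a\in\ell_p^d$ and $b\in(\ell_p^d)^*$ with coordinates
\[
a_r=(r+1)\,d^{-1-1/p},\qquad b_r=(d-r)\,d^{-1-1/p'},\qquad 0\le r\le M.
\]
Both have norm at most $1$. Moreover $\norm{a-\tau a}=\norm{b-b\circ\tau}=1/d$ and $b(a)=d(d+1)(d+2)/(6d^3)\ge1/6$. Hence $u=\iota(a)$ and $v=(b\circ\pi)/b(a)$ satisfy
\begin{equation}\label{eq:uv}
v(u)=1,\quad\norm{u}\le1,\quad\norm{v}\le6,\quad\norm{Lu}\le\frac1d,\quad\norm{v\circ L}\le\frac6d.
\end{equation}

\smallskip\noindent\emph{Step 4. The direct sum.}
For $k,i\in\NN$ let $Y_{k,i}$ be a copy of $Y_M$ with $M=2^k-1$, and let $u_{k,i}$ and $v_{k,i}$ be the corresponding copies of $u$ and $v$. Let $\YY$ be the $\ell_p$-sum of all the spaces $Y_{k,i}$. By Step 1 and Pe{\l}czy\'nski's theorem, $\YY\simeq\ell_p$. The blocks of all the summands form a $1$-unconditional FDD of $\YY$. By \eqref{eq:dem} it is democratic with $\varphi(m)\approx m^{1/p}$. The direct sum $S$ of the shifts satisfies \eqref{eq:S}. Put
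\[
U_ke_i=u_{k,i},\qquad V_kx=(v_{k,i}(x))_{i=1}^\infty,
\]
and define $U_k'$ and $V_k'$ in the same way from $L^{-1}u$ and $v\circ L^{-1}$. Conditions (a), (b) and (c) follow from \eqref{eq:inv} and \eqref{eq:uv} with $d=2^k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $p\neq2$, and $1\le q\le\infty$. Then $\ell_q(\ell_p)$ has a greedy FDD with $\varphi(m)\approx m^{1/p}$ whose blocks are uniformly isomorphic to finite-dimensional $\ell_p$-spaces.
\end{theorem}

\begin{proof}
Take $\YY$ and $S$ from Lemma~\ref{lem:shift}. By Theorem~\ref{thm:scheme}, the space $\YY_q$ has such an FDD and is isomorphic to a complemented subspace of $\ell_q(\ell_p)$. By Proposition~\ref{prop:copy} and Pe{\l}czy\'nski's theorem, $\YY_q\simeq\ell_q(\ell_p)$.
\end{proof}

\section{Spaces without greedy decompositions}\label{sec:negative}\noindent
We turn to the obstructions. In each case we compare a hypothetical greedy FDD with the natural projections of the space by taking their block-diagonal parts. We begin with the tools common to all cases.

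Throughout this section, $(E_n)_{n=1}^\infty$ is a greedy FDD of a Banach space $\XX$. For every $x\in\XX$, the map $\eps\mapsto M_\eps x$ is continuous on the compact group $\{-1,1\}^\NN$. Given an operator $T$ on $\XX$, we integrate against Haar measure to define
\[
\diag(T)x=\int M_\eps TM_\eps x\,d\eps.
\]
This operator is block-diagonal, agrees with $Q_nT$ on $E_n$, and has norm at most $K_u^2\norm{T}$. If $T$ is compact, so is $\diag(T)$, because the integrands with $\norm{x}\le1$ take values in a single compact set.

\begin{lemma}\label{lem:Baire}
Let $(A_N)$ and $(B_N)$ be sequences of operators on $\XX$. If $\lim_N\norm{A_NM_\eps B_N}=0$ for every $\eps\in\{-1,1\}^\NN$, then the convergence is uniform in $\eps$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. The closed sets $\{\eps\colon\norm{A_NM_\eps B_N}\le\delta\text{ for all }N\ge k\}$, $k\in\NN$, cover the group. By Baire's theorem, one of them contains all $\eps$ with certain prescribed first $n_0$ coordinates. So, for large $N$,
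\[
\sup_\eps\norm{A_NM_\eps B_N}\le\delta+2\sum_{n\le n_0}\norm{A_NQ_nB_N}.
\]
The last sum tends to zero, since $2Q_n$ is a difference of two operators $M_\eps$.
\end{proof}

Let $1\le r\le\infty$. An \emph{$r$-scale} on $\XX$ is a family of contractions $C_J$, indexed by the finite intervals $J$ of $\NN$, with the following two properties. First, for each $N$ the operators $C_{(N,M]}$ converge strongly, as $M\to\infty$, to an operator $C_N$, and $C_N\to0$ strongly. Second, whenever $J_1,\dots,J_m$ are pairwise disjoint,
\begin{equation}\label{eq:scale}
\big\lVert(\norm{C_{J_k}x})_{k=1}^m\big\rVert_{\ell_r}\le\norm{x},\qquad
\Norm{\sum_{k=1}^mC_{J_k}x_k}\le\big\lVert(\norm{x_k})_{k=1}^m\big\rVert_{\ell_r}.
\end{equation}

\begin{lemma}\label{lem:scale}
Let $(C_J)$ be an $r$-scale on $\XX$, and let $1\le p\le\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r<p$ and $T\colon\ell_p\to\XX$, then $\norm{C_NT}\to0$.
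\item If $r>p$ and $T\colon\XX\to\ell_p$, then $\norm{TC_N}\to0$.
\item If $\sup_n\norm{Q_nC_NQ_n}$ does not tend to $0$ as $N\to\infty$, then $\varphi(m)\approx m^{1/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, there are pairwise disjoint intervals $J_k$ and norm-one functionals $f_k$ with $\inf_k\norm{f_k\circ C_{J_k}T}>0$. Then $z\mapsto(f_k(C_{J_k}Tz))_k$ is a noncompact operator from $\ell_p$ to $\ell_r$. If (ii) fails, there are pairwise disjoint $J_k$ and unit vectors $x_k$ with $\inf_k\norm{TC_{J_k}x_k}>0$. Then $e_k\mapsto TC_{J_k}x_k$ defines a noncompact operator from $\ell_r$ to $\ell_p$. Both conclusions contradict Pitt's theorem.

For (iii), note that $\norm{C_NQ_n}\to0$ for each fixed $n$. So we can choose $\delta>0$, distinct indices $n_k$, pairwise disjoint intervals $J_k$ and unit vectors $x_k\in E_{n_k}$ with $\norm{Q_{n_k}C_{J_k}x_k}\ge\delta$. For $k\le m$, the vector $C_{J_k}x_k$ is the average of $\eps_kC_{J_k}\sum_{l\le m}\eps_lx_l$ over all choices of signs. The first inequality in \eqref{eq:scale} therefore gives
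\[
\frac{\delta}{K_u}\,m^{1/r}\le\Ave_\eps\Norm{\sum_{l\le m}\eps_lx_l}\le\varphi(m).
\]
On the other hand,
\[
\sum_{k\le m}Q_{n_k}C_{J_k}x_k=\Ave_\eps\Big(\sum_{k\le m}\eps_kQ_{n_k}\Big)\Big(\sum_{l\le m}\eps_lC_{J_l}x_l\Big).
\]
By \eqref{eq:squeeze} and the second inequality in \eqref{eq:scale}, $\varphi(m)\lesssim m^{1/r}$.
\end{proof}

\subsection{The exceptional inner spaces and the Schatten classes}
The next lemma is where $\ell_1$, $\ell_2$ and $c_0$ differ from the other $\ell_p$-spaces. Its proof adapts the way Lindenstrauss and Pe{\l}czy\'nski \cite{LP} applied Grothendieck's theorem to unconditional decompositions.

\begin{lemma}\label{lem:GT}
Let $p\in\{1,2,\infty\}$, let $T$ be an operator on $\XX$ that factors through $\ell_p$, and put $D=\diag(T)$. For every eventually null sequence $(x_n)$ with $x_n\in E_n$,
\begin{equation}\label{eq:GT}
\big\lVert(\norm{D^2x_n})_n\big\rVert_{\ell_p}\lesssim\Norm{\sum_nx_n},\qquad
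\Norm{\sum_nD^2x_n}\lesssim\big\lVert(\norm{x_n})_n\big\rVert_{\ell_p}.
\end{equation}
\end{lemma}

\begin{proof}
Write $T=\beta\alpha$ with $\alpha\colon\XX\to\ell_p$ and $\beta\colon\ell_p\to\XX$, and put $W_n=\alpha Q_n\beta$. Then $D^2x_n=Q_n\beta W_n\alpha x_n$. So, for $f\in\XX^*$ and $f_n=\beta^*Q_n^*f$,
\begin{equation}\label{eq:GT2}
\norm{D^2x_n}\lesssim\norm{W_n\alpha x_n},\qquad
\abs{f(D^2x_n)}\lesssim\norm{W_n^*f_n}\,\norm{x_n}.
\end{equation}
By unconditionality, all finite signed sums satisfy
\[
\Norm{\sum_n\pm W_n}\lesssim1,\qquad
\Norm{\sum_n\pm\alpha x_n}\lesssim\Norm{\sum_nx_n},\qquad
\Norm{\sum_n\pm f_n}\lesssim\norm{f}.
\]
If $p=2$, the parallelogram law gives $\sum_n\norm{\alpha x_n}^2\lesssim\norm{\sum_nx_n}^2$ and $\sum_n\norm{f_n}^2\lesssim\norm{f}^2$. Both estimates now follow from \eqref{eq:GT2}.

For the other two cases we use the following fact. If finitely many operators $G_n$ on $\ell_1$ and vectors $z_n\in\ell_1$ satisfy $\norm{\sum_n\pm G_n}\le1$ and $\norm{\sum_n\pm z_n}\le1$ for all signs, then $\sum_n\norm{G_nz_n}\lesssim1$. Indeed, let $g_n$ be a norm-one functional that norms $G_nz_n$. By Orlicz's theorem, $\Theta z=(g_n(G_nz))_n$ defines an operator from $\ell_1$ to $\ell_2$ with $\norm{\Theta}\lesssim1$. By Grothendieck's theorem,
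\[
\sum_n\norm{G_nz_n}\le\sum_n\norm{\Theta z_n}\lesssim1.
\]

If $p=1$, the second estimate in \eqref{eq:GT} is trivial, and the first follows from \eqref{eq:GT2} and the fact applied to multiples of $W_n$ and $\alpha x_n$. If $p=\infty$, the first estimate is trivial, and the second follows in the same way using $W_n^*$ and $f_n$.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $1\le q\le\infty$. If $p\in\{1,2,\infty\}$ and $q\neq p$, then $\ell_q(\ell_p)$ has no greedy FDD. If $q\ne2$, then $\Sch_q$ has no greedy FDD.
\end{theorem}

\begin{proof}
Let $\XX$ be one of these spaces, with $p=2$ in the case of $\Sch_q$, and suppose that it has a greedy FDD. In $\ell_q(\ell_p)$, let $C_J$ be the projection onto the summands indexed by $J$. In $\Sch_q$, let $C_J$ keep the matrix entries in $J\times J$. In both cases $(C_J)$ is a $q$-scale, and $P_N=\Id-C_N$ is a projection whose range is isomorphic to $\ell_p$. In $\Sch_q$ the latter holds because the matrices in this range have rank at most $2N$. The operators $D_N=\diag(P_N)$ are uniformly bounded, and Lemma~\ref{lem:GT} applies to each of them.

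We first show that $\varphi(m)\approx m^{1/p}$. By parts (i) and (ii) of Lemma~\ref{lem:scale} and by Lemma~\ref{lem:Baire}, we have $\sup_\eps\norm{C_NM_\eps P_1}\to0$ if $q<p$, and $\sup_\eps\norm{P_1M_\eps C_N}\to0$ if $q>p$. Since $\Id-D_N=\diag(C_N)$, either $(\Id-D_N)P_1$ or $P_1(\Id-D_N)$ tends to zero in norm. In both cases $\norm{P_1(\Id-D_N^6)P_1}\to0$. As $P_1$ has infinite rank, we can fix $D=D_N$ such that $D^6$ is not compact.

By \eqref{eq:GT}, $D^6$ factors through the operator $\bigoplus_nD^2|_{E_n}$ on $(\bigoplus_nE_n)_{\ell_p}$. That operator is therefore not compact, so $\norm{D^2|_{E_n}}$ does not tend to zero. Choose $\delta>0$ and, for infinitely many $n$, unit vectors $x_n\in E_n$ with $\norm{D^2x_n}\ge\delta$. Applying \eqref{eq:GT} and \eqref{eq:squeeze} to $m$ of these vectors gives $\varphi(m)\approx m^{1/p}$.

Since $p\ne q$, Lemma~\ref{lem:scale}(iii) now provides $N$ with $\norm{Q_nC_NQ_n}\le1/2$ for all $n$. For this $N$, each $D_N|_{E_n}$ has an inverse of norm at most $2$. Hence \eqref{eq:GT} yields $\XX\simeq(\bigoplus_nE_n)_{\ell_p}$. Every infinite-dimensional closed subspace of this sum contains a copy of $\ell_p$. This is impossible, because $\XX$ contains $\ell_q$.
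\end{proof}

\begin{theorem}\label{thm:class}
Let $1\le p,q\le\infty$. Then $\ell_q(\ell_p)$ has a greedy FDD if and only if $p=q$ or $p\notin\{1,2,\infty\}$.
\end{theorem}

\begin{proof}
If $p=q$, the unit vector basis is greedy. The other cases are Theorems~\ref{thm:main} and~\ref{thm:neg}.
\end{proof}

\begin{corollary}
Let $s\in\RR$, $d\in\NN$ and $1\le p,q<\infty$. The Besov space $B^s_{p,q}(\RR^d)$ has a greedy FDD if and only if $p=q$ or $p\notin\{1,2\}$.
\end{corollary}

\begin{proof}
Wavelet expansions give $B^s_{p,q}(\RR^d)\simeq\ell_q(\ell_p)$ (see \cite[Chapter 6]{M}), so Theorem~\ref{thm:class} applies.
\end{proof}

\subsection{Direct sums of two sequence spaces}
Although $\ell_p\oplus\ell_q$ is complemented in $\ell_q(\ell_p)$, the positive result does not pass to it. Here the block-diagonal part of the natural projection is a compact perturbation of a projection. Perturbation arguments of this type go back to the work on bases in \cite{EW,W}.

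\begin{theorem}
If $1\le p<q\le\infty$, then $\ell_p\oplus\ell_q$ has no greedy FDD.
\end{theorem}

\begin{proof}
Suppose that $\XX=\ell_p\oplus\ell_q$ has one. Let $P$ and $P'$ be the projections onto $\ell_p$ and $\ell_q$, and let $\pi_N$ delete the first $N$ coordinates of both summands. Put $D=\diag(P)$. By Pitt's theorem every $PM_\eps P'$ is compact. Since $q>1$, both $\norm{\pi_NPM_\eps P'}$ and $\norm{PM_\eps P'\pi_N}$ tend to zero, and by Lemma~\ref{lem:Baire} they do so uniformly in $\eps$. Consequently the operators
\[
P-PD=\int PM_\eps P'M_\eps\,d\eps\quad\text{and}\quad DP'=\int M_\eps PM_\eps P'\,d\eps
\]
are compact. It follows that neither $D$ nor $\Id-D$ is compact. Moreover, $D$ commutes with every $M_\eps$, so
\[
H=D^2-D=\diag(PD-P)
\]
is compact.

The restriction of a compact block-diagonal operator to the closed span $\XX_k$ of $(E_n)_{n>k}$ tends to zero in norm as $k\to\infty$. Fix $k$ with $\norm{H|_{\XX_k}}<1/4$. On $\XX_k$, use the binomial series to define
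\[
\Pi=\tfrac12\big(\Id+(2D-\Id)(\Id+4H)^{-1/2}\big).
\]
Since $(2D-\Id)^2=\Id+4H$, this is a block-diagonal projection, and $\Pi-D$ is compact on $\XX_k$. Thus $\Pi$ and $\Id-\Pi$ have infinite rank, and each of them has norm at least $1$ on infinitely many blocks. Therefore
\[
\limsup_n\norm{Q_nPQ_n}\ge1,\qquad\limsup_n\norm{Q_nP'Q_n}\ge1.
\]
For fixed $N$ we have $\lim_n\norm{Q_n(\Id-\pi_N)}=0$, so these inequalities remain true with $\pi_NP$ and $\pi_NP'$ in place of $P$ and $P'$. The coordinate projections of the first summand form a $p$-scale, and those of the second form a $q$-scale. Lemma~\ref{lem:scale}(iii) gives $m^{1/p}\approx\varphi(m)\approx m^{1/q}$, a contradiction.
\end{proof}

\section{Renorming spaces with greedy decompositions}\label{sec:iso}\noindent
Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB} proved that a greedy basis with a sufficiently regular fundamental function is isometrically greedy under an equivalent norm. Marcos and Ansorena \cite{MA} extended this to all bidemocratic unconditional bases. The proof below adapts to decompositions the norm of \cite[Section 3]{AABB} and the argument given there for absorbing a largest coefficient. It ends with the exchange argument of Albiac and Wojtaszczyk \cite{AW}.

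\begin{theorem}\label{thm:iso}
Let $(E_n)$ be a greedy FDD of $\XX$ with $\varphi(m)\approx m^{1/p}$ for some $1<p<\infty$. Then $(E_n)$ is isometrically greedy under an equivalent norm.
\end{theorem}

\begin{proof}
We may assume that the FDD is $1$-unconditional. Write $\abs{x}_n=\norm{Q_nx}$ for $x\in\XX$ and $\abs{f}_n=\norm{f|_{E_n}}$ for $f\in\XX^*$. By \eqref{eq:squeeze}, the $k$th largest of the numbers $\abs{x}_n$ is at most a constant times $k^{-1/p}\norm{x}$. Hence
\begin{equation}\label{eq:Marc}
\sum_{n\in A}\abs{x}_n\lesssim\abs{A}^{1/p'}\norm{x}.
\end{equation}
Testing $f$ on selections gives $\sum_{n\in A}\abs{f}_n\le\varphi(\abs{A})\norm{f}$. So $(\abs{f}_n)$ is a null sequence, and its nonincreasing rearrangement satisfies $f^\sharp(k)\le C(1+k)^{-1/p'}\norm{f}$ for some constant $C$. For $m\in\NN$ let
\[
\Ft_m=\big\{f\in\XX^*\colon\norm{f}\le1,\ f^\sharp(k)\le C(m+k)^{-1/p'}\text{ for all }k\in\NN\big\}.
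\]
Put $\delta=1/(2pC)$ and define
\[
\norm{x}_g=\sup\Big\{m^{-1/p'}\sum_{n\in A}\abs{x}_n+\delta\abs{f(x-Q_Ax)}\colon m\in\NN,\ \abs{A}\le m,\ f\in\Ft_m\Big\}.
\]
By \eqref{eq:Marc}, and since $\Ft_1$ is the unit ball of $\XX^*$, this is an equivalent norm. Each $\Ft_m$ is invariant under the operators $M_\lambda^*$, so the FDD remains $1$-unconditional.

We claim that if $\abs{x}_j=\max_n\abs{x}_n=1$, then the supremum may be restricted to sets $A$ that contain $j$. Let $(m,A,f)$ be admissible with $j\notin A$. Choose $i$ so that $\abs{f}_i$ is maximal. Then $(m+1,A\cup\{j\},f-f\circ Q_i)$ is admissible too. On passing to this triple, the second summand decreases by at most
\[
\delta(\abs{f}_i+\abs{f}_j)\le\frac1p(m+1)^{-1/p'}.
\]
With $t=\sum_{n\in A}\abs{x}_n\le m$, the first summand increases by
\[
\frac{t+1}{(m+1)^{1/p'}}-\frac{t}{m^{1/p'}}\ge(m+1)^{1/p}-m^{1/p}\ge\frac1p(m+1)^{-1/p'}.
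\]
This proves the claim.

Suppose that $\max_n\abs{z}_n\le1$, $Q_jz=0$, and $u$ is a unit vector of $E_j$. By the claim,
\[
\norm{z+u}_g=\sup\Big\{m^{-1/p'}\Big(1+\sum_{n\in A}\abs{z}_n\Big)+\delta\abs{f(z-Q_Az)}\colon\abs{A}<m,\ f\in\Ft_m\Big\}.
\]
The right-hand side depends neither on $j$ nor on $u$. So a block of maximal norm can be exchanged for a vector of the same norm in any vacant block without changing $\norm{\cdot}_g$. Taking $z=0$ shows that the two norms agree on each $E_j$, and hence they define the same greedy sets.

Let $x$, $y$, $A$, $B$ be as in \eqref{eq:greedy}. We may assume that $\abs{B}=\abs{A}\ge1$. If $\min_{n\in A}\abs{x}_n=0$, then $x=Q_Ax$. Otherwise we normalize so that this minimum is $1$. Write $Q_nx=\abs{x}_nu_n$ with unit vectors $u_n\in E_n$, and put $z=x-Q_{A\cup B}x$. By $1$-unconditionality and successive exchanges,
\[
\norm{x-Q_Ax}_g\le\Norm{z+\sum_{n\in B\setminus A}u_n}_g
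=\Norm{z+\sum_{n\in A\setminus B}u_n}_g\le\norm{x-y}_g.\qedhere
\]
\end{proof}

\begin{corollary}
Let $1<p<\infty$, $p\ne2$, and $1\le q\le\infty$. Then $\ell_q(\ell_p)$ has an isometrically greedy FDD under an equivalent norm.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:iso} to the decomposition given by Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:problems}\noindent
Theorem~\ref{thm:class} says when $\ell_q(\ell_p)$ has a greedy FDD, but it does not describe all such decompositions. In those we construct, the fundamental function is governed by the inner exponent alone.

\begin{question}
Let $p\notin\{1,2,\infty\}$ and $q\ne p$. Does every greedy FDD of $\ell_q(\ell_p)$ satisfy $\varphi(m)\approx m^{1/p}$?
\end{question}

Our blocks have unbounded dimension, while Theorem~\ref{thm:Sch} rules out blocks of dimension one.

\begin{question}
If a Banach space with an unconditional basis has a greedy FDD whose blocks have bounded dimension, must it have a greedy basis?
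\end{question}

\end{document}
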